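\documentclass[11pt,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Sharp Bounds on the Shadow, Sparsity of Radiation and Energy Emission Rate of Skyrmion Black Holes with Arbitrary Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed expressions for the shadow and radiation of a Skyrmion black hole (BH) are available for the constant-profile solution of Canfora and Maeda, which is unstable. We treat all static hedgehog BHs of Einstein-Skyrme theory whose horizon exceeds the extremal radius, with full backreaction. At fixed couplings and horizon radius they form a one-parameter family. We prove that the product of surface gravity and shadow radius fills exactly the interval between its Canfora-Maeda and Schwarzschild values, and that only these two solutions reach the endpoints. In geometric optics the Canfora-Maeda BH is therefore the sparsest emitter of the family. When $r_h^2\ge2\lambda$, with $r_h$ the horizon radius and $\lambda$ the quartic Skyrme parameter, it is also the coldest and the least luminous. Explicit bounds cover smaller horizons. We further prove that the photon sphere is unique in a range containing the phenomenological couplings, and that asymptotically flat Skyrme hair requires $r_h^2<\lambda/8$.
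\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Event Horizon Telescope images of M87$^*$ and Sgr~A$^*$~\cite{EHT1,EHT2} have made the BH shadow a measured quantity. Its theory goes back to Synge~\cite{Synge} and is reviewed in~\cite{Perlick}. The shadow also fixes the high-frequency absorption cross section. Together with the Hawking temperature, it thus determines the usual estimates of the energy emission rate~\cite{WeiLiu} and of the sparsity of the emitted quanta~\cite{Gray}.

The Skyrme model~\cite{Skyrme} describes baryons as solitons of the pion field and is a standard setting for BH hair. Canfora and Maeda (CM)~\cite{CM} found an exact BH of the Einstein-Skyrme system, which in geometrized units is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-8\pi K-\frac{2M}{r}+\frac{4\pi K\lambda}{r^2},\label{CM}
\end{equation}
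with $K=F_\pi^2/4$ and $\lambda=4/(e^2F_\pi^2)$. We write
\begin{equation}
\eta^2=8\pi K,\qquad \gamma=1-\eta^2,\qquad Q^2=4\pi K\lambda,\qquad r_e=Q/\sqrt\gamma,
\end{equation}
and take $0<\eta^2<1$ and $\lambda\ge0$. The solution has a nondegenerate outer horizon at $r_h$ precisely when $r_h>r_e$.

Ahmed, Al-Badawi and Sakall{\i}~\cite{AAS} computed the photon sphere, shadow, sparsity and emission rate of~(\ref{CM}), and found its radiation sparser than that of the Schwarzschild BH. Lensing~\cite{CES}, quasinormal modes and greybody factors~\cite{AAS2,Khasanov} have been studied on the same background. Its Skyrme profile is frozen on the equator of the target sphere, however, and Rodr\'iguez-Ruiz and Becerra have shown that this makes it unstable for every coupling and size~\cite{RRB}. The asymptotically flat Skyrme BHs~\cite{LM,DHS,BC}, which include a radially stable branch~\cite{HDS}, have nonconstant profiles and were constructed numerically.

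For BHs without a closed form, energy conditions bound the temperature from above~\cite{Visser} and constrain the photon sphere and shadow~\cite{CGP,YangLu,Hod2026,Walia}. They do not exclude multiple photon spheres~\cite{Guo}. They also give no upper bound on the sparsity, as nearly extremal charged BHs show.

Here we extend the results of~\cite{AAS} to every static hedgehog BH with $r_h>r_e$. Let $\kappa$ be the surface gravity, $R_{\rm sh}$ the shadow radius and $F_h$ the horizon value of the profile. For the solution~(\ref{CM}), the formulas of~\cite{AAS} give $\kappa R_{\rm sh}=G(\eta^2,a)$, where $a=Q^2/r_h^2$ and
\begin{equation}
G(\eta^2,a)=\frac{(\gamma-a)\,\nu^2}{2\sqrt{(\nu-1)(\gamma\nu-a)}},\qquad
\nu=\frac{r_{\rm ph}}{r_h}=\frac{3(\gamma+a)+\sqrt{9(\gamma+a)^2-32\gamma a}}{4\gamma}.\label{G}
\end{equation}
Our main result is that, for an arbitrary profile,
\begin{equation}
\boxed{\;G(\eta^2,a)\ \le\ \kappa R_{\rm sh}\ \le\ G\big(\eta^2\sin^2F_h,\;a\sin^4F_h\big)\ \le\ \frac{3\sqrt3}{4}\;}\label{main}
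\end{equation}
and that every value between the two ends occurs. The lower end is reached only by the CM solution, and the upper end only by the Schwarzschild solution. No expansion in the couplings and no restriction on the baryon number is involved. Since $r_e$ is of the order of the Planck length for hadronic couplings, the condition $r_h>r_e$ is physically mild. We prove~(\ref{main}) in Sec.~\ref{sec:2}, together with a no-hair bound and a uniqueness result for the photon sphere. Sections~\ref{sec:3} and~\ref{sec:4} give the consequences for the sparsity and the emission rate.

\section{Observable Properties of Hedgehog BHs}\label{sec:2}

This section describes the family of solutions, bounds the Skyrme profile, and then turns to the photon sphere and the shadow.

\subsection{Field Equations and the Family of Solutions}

With $L_\mu=U^{-1}\partial_\mu U$, the Skyrme Lagrangian is $\frac K4{\rm Tr}(L_\mu L^\mu)+\frac{K\lambda}{32}{\rm Tr}([L_\mu,L_\nu][L^\mu,L^\nu])$. We take the hedgehog $U=\cos F(r)+i\sin F(r)\,\hat{\boldsymbol n}\cdot\boldsymbol\tau$ and the metric
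\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{\mu}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad N^2=\sigma^2\mu .
\end{equation}
Put $s=\sin F$, $c=\cos F$ and $u=\frac12\eta^2r^2+2Q^2s^2$. The radial and angular gradient energies of the quadratic and quartic terms are
\begin{equation}
X_2=\tfrac12\eta^2r^2\mu F'^2,\qquad X_4=2Q^2s^2\mu F'^2,\qquad V_2=\eta^2s^2,\qquad V_4=\frac{Q^2s^4}{r^2}.
\end{equation}
In particular $X_4=2\lambda s^2X_2/r^2$. We set
\begin{equation}
X=X_2+X_4=\mu uF'^2,\qquad V=V_2+V_4,\qquad Y=1+X-V .
\end{equation}
The density and the radial and tangential pressures, multiplied by $8\pi r^2$, are $X+V$, $X-V$ and $V_4-X_2$. The field equations are~\cite{BC,RRB}
\begin{equation}
(r\mu)'=1-X-V,\qquad \frac{\sigma'}{\sigma}=\frac{X}{r\mu},\qquad
2(\sigma\mu uF')'=\sigma\,(\mu u_FF'^2+V_F),\label{field}
\end{equation}
where the subscript $F$ denotes a partial derivative.

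By a hedgehog BH we mean a smooth solution on $[r_h,\infty)$ with $\sigma>0$, $\mu(r_h)=0<\mu'(r_h)$, and $\mu>0$ for $r>r_h$. A subscript $h$ denotes a horizon value, so that $Y_h=1-V_h=r_h\mu'(r_h)>0$. The symmetries $F\to-F$ and $F\to F+\pi$ allow us to take $0\le F_h\le\pi/2$. The constant profiles $F=0$ and $F=\pi/2$ give the Schwarzschild and CM solutions with the same $r_h$. We label them by ``Sch'' and by an asterisk.

The Skyrme equation can be written as
\begin{equation}
\Pi'=\frac{\sigma V_F}{2\sqrt u}-\frac{\eta^2r}{2u}\,\Pi,\qquad \Pi=\sigma\mu\sqrt u\,F',\label{Pi}
\end{equation}
and $\Pi^2=N^2X$ then obeys $(N^2X)'=N^2(V_FF'-2X_2/r)$. Combining this with the first two equations in~(\ref{field}) gives
\begin{equation}
k\equiv\frac{rN'}{N}=\frac{Y-\mu}{2\mu},\qquad rY'=2V_4-2X_2-2kX.\label{Y}
\end{equation}
In terms of the Komar mass $\mathcal M=r\sigma\mu k$, it follows that
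\begin{equation}
(r\sigma\mu)'=\sigma(1-V),\qquad \mathcal M'=\sigma(X_4+V_4),\qquad r(\sigma Y)'=\sigma(X_4-X_2+2V_4).\label{ids}
\end{equation}
The surface gravity of $\partial_t$ is $\kappa_0=\sigma_hY_h/(2r_h)$, and $\mathcal M_h=\kappa_0r_h^2$. Hence $\mathcal M>0$ and $k>0$ outside the horizon.

To construct solutions near the horizon, put $z=r-r_h$ and use the unknowns $F$, $\sigma$ and
\[
b_1=\frac{r\sigma\mu}{z}-\sigma(1-V),\qquad b_2=\frac{\sigma\mu uF'}{z}-\frac{\sigma V_F}{2}.
\]
If $V_h<1$, then $F'$ and $\sigma'$ are analytic functions of $(z,F,\sigma,b_1,b_2)$ near the horizon data, and $zb_i'=-b_i+zg_i$ with analytic $g_i$. By Proposition~1 of~\cite{BFM}, a system of this form has a unique local solution with prescribed $F_h,\sigma_h$ and $b_i(0)=0$, analytic in $z$ and in the data. The constant $\sigma_h$ only rescales $t$.

For $r_h>r_e$ every such solution is global. Indeed,
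\[
1-V\ \ge\ D(r)\equiv\gamma-Q^2/r^2\ \ge\ D_h>0,
\]
so $r\sigma\mu$ increases and $Y\ge X+D$. By~(\ref{Y}), $Y-D$ is nonincreasing, while $D$ is nondecreasing. Thus $X$ is bounded and
\begin{equation}
\frac XY\le1-\frac DY\le\delta,\qquad \delta\equiv1-\frac{D_h}{Y_h}\le\eta^2+a<1.
\end{equation}
The last identity in~(\ref{ids}), together with $V_4/Y\le Q^2/(r^2D)$, now gives
\[
r\Big(\ln\frac{\sigma Y}{D}\Big)'\le\frac{X_4-X_2}{Y}\le\delta\,\max\Big(0,\frac{2\lambda-r^2}{2\lambda+r^2}\Big).
\]
Integration yields
\begin{equation}
\sigma\le\frac{\sigma Y}{D}\le\frac{2\kappa_0r_h}{D_h}\,C^{\delta},\qquad
C=\begin{cases}1,&r_h^2\ge2\lambda,\\[1mm] \dfrac{2\lambda+r_h^2}{2r_h\sqrt{2\lambda}},&r_h^2<2\lambda.\end{cases}\label{sigma}
\end{equation}
Since $\sigma$ is bounded and $r\sigma\mu$ increases, $\mu$ cannot return to zero at finite $r$. Also $\mu\le1-r_h/r$, and $F'^2=X/(\mu u)$ stays finite. The solution therefore extends to all $r>r_h$.

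At infinity, monotonicity gives finite limits $\sigma_\infty$ and $Y_\infty\ge\gamma$. From $r(Y-D)'\le-2X_2$ we get $\int^\infty X\,dr/r<\infty$, and hence $r^{-1}\int^rX\,dr\to0$. The equation $(r\sigma\mu)'=\sigma(Y-X)$ then implies
\begin{equation}
\mu\to Y_\infty,\qquad N\to N_\infty=\sigma_\infty\sqrt{Y_\infty}.\label{Ninf}
\end{equation}
With $\ell=\ln r$, the derivative $F_\ell$ is bounded and square integrable at large $\ell$, and the Skyrme equation reads $\mu F_{\ell\ell}+(1-V)F_\ell=\sin2F+O(r^{-2})$. So $F_{\ell\ell}$ is bounded and $F_\ell\to0$. Then $\eta^2s^2\to1-Y_\infty$, so $F$ converges, and the same equation forces $\sin2F_\infty=0$.

For each $r_h>r_e$, the hedgehog BHs thus form a family labeled by $F_h\in[0,\pi/2]$. Each member either approaches the pion vacuum, with $\mu\to1$, or has the solid angle deficit of~(\ref{CM}), with $\mu\to\gamma$. The solutions of~\cite{LM,DHS,BC} with $r_h>r_e$ are of the first kind.

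\subsection{Skyrme Profile}

This subsection does not assume $r_h>r_e$. Put $x=r_h/r$. By~(\ref{ids}), the function $w=1/(rk)=\sigma\mu/\mathcal M$ satisfies
\begin{equation}
w'=\frac{2}{r^2}-\frac{\sigma X}{r\mathcal M}-\frac{X_4+V_4}{\mu}\,w^2,\qquad w(r_h)=0.\label{riccati}
\end{equation}
Keeping only $w'\le2/r^2$ gives
\begin{equation}
k\ \ge\ \frac{x}{2(1-x)}\ \ge\ 2x^2.\label{k}
\end{equation}

We compare $V$ with its value for a profile frozen at the horizon, $\bar V=\eta^2s_h^2+Q^2s_h^4/r^2$, through
\[
W=r^2(V-\bar V-X),\qquad W(r_h)=0 .
\]
This is a shifted form of the pressure function used in the no-short-hair arguments of~\cite{NQS,Hod2011}. Equation~(\ref{Y}) gives
\begin{equation}
W'=2r\,\big[\eta^2(s^2-s_h^2)+kX-X_4\big].\label{W}
\end{equation}
Let $v=\lambda/r^2$ and $\zeta=1+\frac12v(s^2+s_h^2)\le1+v$. Then $\eta^2(s^2-s_h^2)=(X+W/r^2)/\zeta$ and $X_4\le2vX/(1+2v)$, so
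\[
W'\ \ge\ \frac{2W}{r\zeta}+2rX\,[k-q(v)],\qquad q(v)=\frac{2v}{1+2v}-\frac1{1+v}.
\]
The function $q$ is increasing and less than $1$. If the last term is nonnegative, an integrating factor gives $W\ge0$, and hence $V\ge\bar V$. For any $R>r_h$ we conclude that
\begin{equation}
k\ge q(\lambda/r^2)\ \text{ on }(r_h,R]\quad\Longrightarrow\quad W\ge0\ \text{ and }\ s^2\ge s_h^2\ \text{ on }[r_h,R].\label{amp}
\end{equation}

Moreover $q(v)<v/4$ for $v\ge0$, since this is equivalent to
\[
2v^3-5v^2+v+4=2v\big(v-\tfrac32\big)^2+\big(v-\tfrac74\big)^2+\tfrac{15}{16}>0 .
\]
If $\lambda\le8r_h^2$, then~(\ref{k}) gives $k\ge v/4$, and~(\ref{amp}) applies throughout the exterior. The profile can then approach the vacuum only if $s_h=0$, in which case local uniqueness gives the Schwarzschild solution. An asymptotically flat hedgehog BH with Skyrme hair must therefore satisfy
\begin{equation}
r_h<\sqrt{\frac\lambda8}=\frac{1}{\sqrt2\,eF_\pi},\label{nohair}
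\end{equation}
whatever its baryon number. The existence of a maximal horizon radius is known numerically~\cite{BC,Nielsen} and was explained heuristically in~\cite{NQS}. Equation~(\ref{nohair}) proves it with an explicit constant, which we do not claim to be optimal.

\subsection{Circular Orbits: Photon Sphere}\label{sec:ps}

From now on $r_h>r_e$. A photon with a turning point at $r$ has impact parameter $\mathrm L/\mathrm E=\beta(r)\equiv r/N$. Photon spheres are the critical points of $\beta$, given by
\begin{equation}
k=1,\qquad\text{or equivalently}\qquad Y=3\mu .
\end{equation}
Since $k\to\infty$ at the horizon and $k\to0$ at infinity, there is an outermost photon sphere $r_o$. By~(\ref{k}), all photon spheres have $x\le2/3$. Equation~(\ref{ids}) gives
\begin{equation}
[\,r\sigma\mu(1-k)\,]'=\sigma H,\qquad H=1-V_2-2V_4-X_4 ,\label{H}
\end{equation}
which reproduces the known instability criterion $H>0$ (see, e.g.,~\cite{Walia}). If $H>0$ at every photon sphere, then $1-k$ can cross zero only upward and the photon sphere is unique. We call a photon sphere \emph{exceptional} if $H\le0$ there, and derive three estimates that restrict this possibility. We use $Q^2/r^2\le\gamma x^2$ throughout.

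The first estimate bounds $X$ from below. At an exceptional sphere,
\[
X_4\ \ge\ 1-\eta^2s^2-2\gamma x^2s^4\ \ge\ \max\{c^2,\ \gamma(1-2x^2)\},
\]
because $2x^2<1$. Also $X\ge X_4[1+\eta^2/(4\gamma x^2)]$. With $m=\gamma+\eta^2/(4x^2)$, we obtain
\begin{equation}
X\ge(1-2x^2)\,m,\qquad Y\ge X+\gamma(1-x^2)\ge\gamma(2-3x^2).\label{E1}
\end{equation}
Writing $H=2Y-\gamma-\eta^2c^2-2X-X_4$ and using $c^2\le X_4\le X$ also gives
\begin{equation}
(3+\eta^2)X\ge2Y-\gamma.\label{E1b}
\end{equation}

The second estimate bounds $XY$ from above. Let $\xi=|\Pi|/\sigma=\sqrt{\mu X}$. It vanishes at the horizon, and $XY=3\xi^2$ at a photon sphere. Where $\xi>0$, Eq.~(\ref{Pi}) and $\mu\le1-x$ give
\begin{equation}
r\xi'\le\Phi-\frac{\xi^3}{(1-x)^2},\qquad \Phi=\frac{r|V_F|}{2\sqrt u}.\label{xi}
\end{equation}
With $y=Q^2s^2/r^2$, and using $s^2c^2\le1/4$ and $s^4c^2\le4/27$,
\[
\Phi^2=2s^2c^2\,\frac{(\eta^2+2y)^2}{\eta^2+4y}\le2s^2c^2(\eta^2+y)\le\frac{\eta^2}{2}+\frac{8\gamma x^2}{27}.
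\]
Dropping the cubic term in~(\ref{xi}) and applying the Cauchy-Schwarz inequality gives $\xi^2\le(1-x)\int_x^1\Phi^2\,dx/x^2$. At any photon sphere, therefore,
\begin{equation}
XY\le(1-x)^2\Big(\frac{3\eta^2}{2x}+\frac{8\gamma}{9}\Big).\label{E2}
\end{equation}
For $\eta^2\le1/8$ and $3/5\le x\le1$ we can do better. In this range $27\Phi^2\le\frac{27}{16}+7x^2\le(1+2x)^2$, where the last step holds at both endpoints and follows in between by concavity. Wherever $\xi>(1-x)/\sqrt3$, Eq.~(\ref{xi}) then gives $r\xi'\le x/\sqrt3=r(1-x)'/\sqrt3$. So $\xi$ never exceeds $(1-x)/\sqrt3$ in this range, and at a photon sphere
\begin{equation}
XY\le(1-x)^2\qquad(\eta^2\le1/8,\ x\ge3/5).\label{E2b}
\end{equation}

The third estimate bounds $Y$ from below. In units with $r_h=1$, define $\Omega=r(r-1)Y-\gamma(r-1)^2-r\mu$, which vanishes at the horizon. Equations~(\ref{field}) and~(\ref{Y}) give
\begin{align*}
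\Omega'&=2X\,[1-(r-1)k]+2(r-1)(\eta^2c^2+X_4)\\
&=\frac X\mu\Big\{r(r-1)\big[Y-\gamma(1-x^2)\big]-(1+x)\,\Omega\Big\}+2(r-1)(\eta^2c^2+X_4).
\end{align*}
The coefficient $X/\mu=uF'^2$ is regular, and $Y\ge D\ge\gamma(1-x^2)$. This is a linear equation with a nonnegative source, so $\Omega\ge0$. At a photon sphere this reads
\begin{equation}
Y\ge\frac{3\gamma(1-x)^2}{3-4x}.\label{E3}
\end{equation}

We now combine the estimates, writing $\varrho=(1-2x^2)/(1-x)^2$. Let first $\eta^2\le1/5$. Since $\frac3{2x}-\frac1{3x^2}\le\frac{27}{16}$ and $\frac{27}{16}\eta^2<\frac49\gamma$, the last factor in~(\ref{E2}) is less than $\frac43m$. By~(\ref{E1}), an exceptional sphere must then have $\varrho Y<4/3$. This fails in two ranges:
\begin{itemize}
\item For $x\le\frac13$, we have $\varrho\ge1$ and $Y\ge\frac45\cdot\frac53=\frac43$.
\item For $\frac13\le x\le\frac35$, we have $\varrho\ge\frac74$, which is equivalent to $(3x-1)(3-5x)\ge0$. Also $m>\frac{14}{15}$, so $Y\ge\frac7{25}\cdot\frac{14}{15}+\frac45\cdot\frac{16}{25}=\frac{58}{75}$ and $\varrho Y\ge\frac{203}{150}>\frac43$.
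\end{itemize}
Consequently,
\begin{equation}
\eta^2\le1/5\quad\Longrightarrow\quad\text{every exceptional sphere has }x>3/5.\label{exc}
\end{equation}
For $\eta^2\le1/8$, the remaining values of $x$ contradict~(\ref{E2b}):
\begin{itemize}
\item For $\frac35\le x\le\frac58$, we have $\varrho\ge\frac{14}9$, $m>\frac{15}{16}$ and $Y\ge\frac78\cdot\frac{53}{64}$. Then~(\ref{E1}) gives $XY/(1-x)^2\ge\frac{12985}{12288}>1$.
\item For $\frac58\le x\le\frac23$, the right side of~(\ref{E3}) increases with $x$, so $Y\ge\frac{27}{32}\gamma$. Then~(\ref{E1b}) gives $X\ge\frac{11}{50}\gamma$, and $XY\ge\frac{14553}{102400}>\frac9{64}\ge(1-x)^2$.
\end{itemize}

Exceptional spheres are also absent when $\eta^2>1/8$ and $r_h\ge\frac53r_e$. In that case $\lambda=2\gamma r_e^2/\eta^2<8r_h^2$, so $W\ge0$ everywhere and $X\le V$. This gives $X_4\le2vs^2V/(1+2vs^2)\le4V_4$, and hence $H\ge\gamma(1-6r_e^2/r^2)>0$ for $r\ge\frac32r_h$. We have shown that
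\begin{equation}
\text{there is exactly one photon sphere if}\quad 8\pi K\le\tfrac18\quad\text{or}\quad r_h\ge\tfrac53r_e .\label{unique}
\end{equation}
The phenomenological value $F_\pi=0.141$ used in~\cite{AAS} gives $8\pi K\simeq0.1249$ and falls in the first case.

The shadow bound needs a weaker property, which holds for all couplings:
\begin{equation}
s^2\ge s_h^2\qquad\text{for }r_h\le r\le r_o .\label{key}
\end{equation}
By~(\ref{amp}) it suffices to check $k\ge q(\lambda/r^2)$ on $(r_h,r_o]$. For $\eta^2\le1/8$, uniqueness gives $k\ge1$ there. For $\eta^2\ge1/5$, we have $\lambda=2\gamma r_e^2/\eta^2\le8r_h^2$, a case already treated. For $1/8<\eta^2<1/5$, we have $\lambda\le14r_h^2$, and only points $r<r_o$ with $k<1$ need attention. By~(\ref{H}), the first photon sphere beyond such a point is exceptional. Equations~(\ref{exc}) and~(\ref{k}) thus place the point in $3/5<x<2/3$. On that interval $x/[2(1-x)]>q(14x^2)$, because at $x=3/5$ the two sides are $3/4$ and $q(126/25)<0.745$, while their slopes are respectively above $3$ and below $1$. Equation~(\ref{k}) completes the proof of~(\ref{key}).

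\subsection{Shadow Radius}

An incoming photon is captured when its impact parameter is below $\beta_c=\min\beta$. This minimum is attained at a photon sphere, hence at some $r\le r_o$. A distant static observer at $r_O$ sees the angular radius $\sin\vartheta_{\rm sh}=\beta_c/\beta(r_O)$~\cite{Perlick}. With time normalized at infinity, as in~\cite{AAS},
\begin{equation}
R_{\rm sh}=\lim_{r_O\to\infty}r_O\vartheta_{\rm sh}=N_\infty\beta_c,\qquad \kappa=\frac{\kappa_0}{N_\infty},\qquad \kappa R_{\rm sh}=\kappa_0\beta_c .
\end{equation}

We begin with the upper bounds. By~(\ref{k}), $N^2/(1-x)$ is nondecreasing, starting from $\sigma_h^2Y_h$. Evaluating it at $r=\frac32r_h$ and at infinity gives
\begin{equation}
\kappa R_{\rm sh}\le\frac{3\sqrt3}{4}\sqrt{1-V_h},\qquad 2\kappa r_h\le\sqrt{1-V_h}.\label{easy}
\end{equation}
Like~(\ref{k}), these two inequalities use only signs of the stress tensor, in the manner of~\cite{Visser,YangLu}, and we claim no novelty for them. Applied to~(\ref{CM}), the first shows that $G(\eta^2,a)\le\frac{3\sqrt3}{4}\sqrt{1-\eta^2-a}$, which gives the last inequality in~(\ref{main}).

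Now let a bar denote the metric~(\ref{CM}) with horizon $r_h$ and couplings $Ks_h^2$ and $\lambda s_h^2$, so that $(r\bar f)'=1-\bar V$. It has a single photon sphere $\bar r_{\rm ph}$ outside the horizon. On $[r_h,r_o]$, Eq.~(\ref{key}) gives $\mu\le\bar f$ and $V_4\ge Q^2s_h^4/r^2$. Equation~(\ref{riccati}) becomes
\[
w'\le\frac2{r^2}-\frac{Q^2s_h^4}{r^2\bar f}\,w^2,
\]
with equality for $\bar w$. The difference $w-\bar w$ starts at zero and cannot increase where it is positive, so $k\ge\bar k$. In particular $\bar k(r_o)\le1$, which means $\bar r_{\rm ph}\le r_o$. Moreover $N^2/\bar f$ is nondecreasing on $(r_h,r_o]$. It starts from $\sigma_h^2$, because $\bar f'(r_h)=\mu'(r_h)$. Hence
\begin{equation}
\kappa R_{\rm sh}\le\kappa_0\,\beta(\bar r_{\rm ph})\le\frac{\bar f'(r_h)}{2}\,\frac{\bar r_{\rm ph}}{\sqrt{\bar f(\bar r_{\rm ph})}}=G(\eta^2s_h^2,\,as_h^4).\label{upper}
\end{equation}

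The lower bound is more delicate. A varying profile has less angular energy than the CM solution, but it adds radial energy, and the two effects compete. We compare the two BHs at equal values of the harmonic radial coordinate~\cite{Bronnikov},
\[
d\tau=\frac{dr}{r^2\sigma\mu},
\]
which tends to $-\infty$ at the horizon. With dots denoting $d/d\tau$, we have $\dot r/r=r\sigma\mu$ and $\dot N/N=\mathcal M$. For $S=rN$ and $\beta=r/N$, Eq.~(\ref{ids}) gives
\begin{equation}
\frac{d^2\ln S}{d\tau^2}=S^2(\gamma+\eta^2c^2+X_4),\qquad \frac{d^2\ln\beta}{d\tau^2}=S^2H.\label{toda}
\end{equation}

Let $0<F_h<\pi/2$ and work on $(r_h,r_o]$, where $s\ge s_h>0$. The term $-X_4$ in $H$ has the unfavorable sign. To remove it, multiply the Skyrme equation in~(\ref{field}) by $-\cot F$, which yields
\begin{equation}
\big(-\sigma\mu uF'\cot F\big)'=\sigma\Big[\frac{X_2}{s^2}+X_4-\eta^2c^2-\frac{2Q^2s^2c^2}{r^2}\Big].\label{virial}
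\end{equation}
Define $J$ by $\dot J=-\sigma\mu uF'\cot F$, with $J=0$ at the horizon. Then $J'=-us'/(r^2s)$, and an integration by parts gives
\begin{equation}
J=-\frac{\eta^2}{2}\ln\frac{s}{s_h}-\frac{Q^2(s^2-s_h^2)}{r^2}-2Q^2\int_{r_h}^r\frac{s^2-s_h^2}{\tilde r^3}\,d\tilde r\ \le\ 0,\label{J}
\end{equation}
where the sign follows from~(\ref{key}). Adding $S^2/\sigma$ times~(\ref{virial}) to the second equation in~(\ref{toda}) cancels $X_4$:
\begin{equation}
\frac{d^2}{d\tau^2}(\ln\beta+J)=S^2\Big[\gamma-\frac{2Q^2s^2}{r^2}+\frac{X_2}{s^2}\Big]\ \ge\ \gamma S^2-\frac{2Q^2S}{\beta}.\label{beta}
\end{equation}
The CM solution has $J=0$ and satisfies~(\ref{beta}) with equality.

Rescale $t$ in both solutions so that $\mathcal M_h=1$. They then share the value $\kappa_0=1/r_h^2$. Since $\mathcal M-1=O(r-r_h)$, the difference $\ln N-\tau$ has a finite limit at the horizon, and in each solution we shift $\tau$ to make this limit zero. The functions
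\[
\Delta_1(\tau)=\ln\frac{S}{S_*},\qquad \Delta_2(\tau)=\ln\frac{\beta}{\beta_*}+J
\]
and their first derivatives now vanish as $\tau\to-\infty$.

We use the following elementary fact. Suppose that $\Delta,\dot\Delta\to0$ at $-\infty$ and $\ddot\Delta\ge p\Delta+j$, where $p\ge0$, $p=O(\exp 2\tau)$ at $-\infty$, $j\ge0$, and $j>0$ near $-\infty$. Then $\Delta>0$. Indeed, the negative part satisfies $\Delta_-(\tau)\le\int_{-\infty}^\tau(\tau-\tau')\,p\,\Delta_-\,d\tau'$, so it vanishes by Gronwall's inequality. This leaves $\ddot\Delta\ge j$, which gives strict positivity.

The first equation in~(\ref{toda}) implies
\[
\ddot\Delta_1\ge\gamma(S^2-S_*^2)+\eta^2c^2S^2\ge2\gamma S_*^2\,\Delta_1+\eta^2c^2S^2,
\]
so $S>S_*$. Because $S_*\to\infty$ at spatial infinity, this also shows that the CM exterior covers the whole range of $\tau$ under consideration. Next, Eq.~(\ref{beta}) gives
\begin{align*}
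\ddot\Delta_2&\ge2Q^2N^2\Big(\frac{\beta}{\beta_*}-1\Big)+(S-S_*)\Big[\gamma(S+S_*)-\frac{2Q^2}{\beta_*}\Big]\\
&\ge2Q^2N^2\,\Delta_2+\frac{2\gamma\,(S-S_*)}{\beta_*}\,(r_*^2-r_e^2).
\end{align*}
Here $r_*(\tau)=\sqrt{S_*\beta_*}>r_e$ is the area radius of the CM solution, and we used $\beta/\beta_*-1\ge\ln(\beta/\beta_*)\ge\Delta_2$, which follows from~(\ref{J}). Hence $\Delta_2>0$, and $\beta(\tau)>\beta_*(\tau)\ge\min\beta_*$ up to the outermost photon sphere. Multiplying by the common $\kappa_0$ gives
\begin{equation}
\kappa R_{\rm sh}>G(\eta^2,a)\qquad(0<F_h<\pi/2).\label{lower}
\end{equation}
For $F_h=0$ the product equals $3\sqrt3/4>G(\eta^2,a)$. Together with~(\ref{easy}) and~(\ref{upper}), this proves~(\ref{main}) and identifies the solutions at its two ends.

It remains to see that all intermediate values occur. By~(\ref{sigma}), $\kappa_0\beta\ge rD_h/(2r_hC)$ for every $F_h$. The minimum of $\kappa_0\beta$, being at most $3\sqrt3/4$, is thus attained in a fixed compact subinterval of $r\ge\frac32r_h$. It therefore depends continuously on $F_h$, and $\kappa R_{\rm sh}$ takes every value in $[G(\eta^2,a),\,3\sqrt3/4]$.

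Two limits are of interest. For $\lambda=0$, Eq.~(\ref{main}) becomes
\[
\frac{3\sqrt3}{4}\sqrt{1-8\pi K}\ \le\ \kappa R_{\rm sh}\ \le\ \frac{3\sqrt3}{4}\sqrt{1-8\pi K\sin^2F_h}.
\]
For $\eta=0$ at fixed $Q$, Eqs.~(\ref{field}) are the magnetic SU(2) Einstein-Yang-Mills equations with gauge amplitude $\cos F$. Their colored BHs are asymptotically flat and have $|\cos F|<1$~\cite{SWY,BFM}, so $u>0$. The estimates for $\eta^2\le1/8$ in Sec.~\ref{sec:ps} apply unchanged, and~(\ref{W}) reduces to $W'=2rX(k-1)$, which gives~(\ref{key}). Every colored BH with $r_h>Q$ therefore has exactly one photon sphere and satisfies~(\ref{main}) with $\eta=0$. The lower bound is then the Reissner-Nordstr\"om value.

\section{Sparsity of Hawking Radiation}\label{sec:3}

Up to a spin degeneracy factor, the sparsity is $\psi=\lambda_t^2/\mathcal A_{\rm eff}$, where $\lambda_t=2\pi/T$ and $T=\kappa/2\pi$~\cite{Gray}. For the Schwarzschild BH, the effective area $27\pi r_h^2$ is four times the capture cross section, and $\psi_{\rm Sch}=64\pi^3/27$. The same rule gives $\mathcal A_{\rm eff}=4\pi R_{\rm sh}^2$ in general, so that $\psi=4\pi^3/(\kappa R_{\rm sh})^2$. Equation~(\ref{main}) becomes
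\begin{equation}
1\ \le\ \frac{27}{16\,G(\eta^2s_h^2,as_h^4)^2}\ \le\ \frac{\psi}{\psi_{\rm Sch}}\ \le\ \frac{27}{16\,G(\eta^2,a)^2}.\label{psi}
\end{equation}
The outer terms give the exact range of the sparsity. Any Skyrme hair raises it, and the CM solution is its only maximizer. For example, the values $F_\pi=0.141$, $e=5$ and $r_h=1.998$ of~\cite{AAS} give $G\simeq1.094$. The hedgehog BHs with these parameters thus cover the interval from $\psi_{\rm Sch}$ to about $1.41\,\psi_{\rm Sch}$.

Reference~\cite{AAS} keeps $\mathcal A_{\rm eff}=27\pi r_h^2$ for all couplings. The resulting parameter is $\hat\psi=\psi_{\rm Sch}/(2\kappa r_h)^2$, which involves the temperature alone. By~(\ref{Ninf}), $Y_\infty\ge\gamma$ and~(\ref{sigma}),
\[
N_\infty\le\frac{\sigma_\infty Y_\infty}{\sqrt\gamma}\le\frac{2\kappa_0r_h\sqrt\gamma}{D_h}\,C^\delta .
\]
Combining this with~(\ref{easy}) gives
\begin{equation}
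C^{-\delta}\,T_*\ \le\ T\ \le\ \sqrt{1-V_h}\;T_{\rm Sch},\qquad T_*=\frac{\gamma-a}{4\pi r_h\sqrt\gamma},\qquad T_{\rm Sch}=\frac1{4\pi r_h},\label{T}
\end{equation}
and therefore
\begin{equation}
\frac1{1-V_h}\ \le\ \frac{\hat\psi}{\psi_{\rm Sch}}\ \le\ C^{2\delta}\,(1-8\pi K)\Big(1-8\pi K-\frac{4\pi K\lambda}{r_h^2}\Big)^{-2}.\label{psihat}
\end{equation}
For $r_h^2\ge2\lambda$ we have $C=1$. The CM solution is then the coldest hedgehog BH of its size, and the sparsity formula of~\cite{AAS} is the sharp upper bound over all profiles. With $F_\pi=0.141$~GeV and $e\ge5$, this covers every horizon radius above $0.8$~fm. For smaller horizons the correction is explicit. In the example above it satisfies $C^{2\delta}<1.13$.

\section{Energy Emission Rate}\label{sec:4}

We adopt the prescription of~\cite{WeiLiu,AAS}, in which the absorption cross section is replaced by its limiting value $\pi R_{\rm sh}^2$. In their normalization,
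\begin{equation}
\frac{d^2\mathbb E}{d\omega\,dt}=\frac{2\pi^3R_{\rm sh}^2\,\omega^3}{\exp(\omega/T)-1}
=\frac\pi2\,(\kappa R_{\rm sh})^2\,\omega\,\Theta(\omega/T),\qquad \Theta(z)=\frac{z^2}{\exp z-1}.\label{rate}
\end{equation}
Compared with a Schwarzschild BH of the same temperature, the spectrum is reduced at every frequency by the factor $\psi_{\rm Sch}/\psi$, whose exact range follows from~(\ref{psi}).

To compare BHs of the same horizon radius, integrate~(\ref{rate}) over $\omega$. The total power is $\mathcal P=\frac{\pi^5}{30}(\kappa R_{\rm sh})^2T^2$, and Eqs.~(\ref{main}), (\ref{easy}) and~(\ref{T}) give
\begin{equation}
C^{-2\delta}\,\mathcal P_*\ \le\ \mathcal P\ \le\ (1-V_h)^2\,\mathcal P_{\rm Sch}.\label{power}
\end{equation}
For $r_h^2\ge2\lambda$ the CM solution is thus the least luminous member of the family. It also has the lowest spectral peak, since the peak height is proportional to $(\kappa R_{\rm sh})^2T$. Finally, $\Theta$ decreases for $z\ge2$, so for $r_h^2\ge2\lambda$ the spectra are ordered at every frequency $\omega\ge2T_{\rm Sch}$:
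\begin{equation}
\Big(\frac{d^2\mathbb E}{d\omega\,dt}\Big)_{*}\ \le\ \frac{d^2\mathbb E}{d\omega\,dt}\ \le\ \Big(\frac{d^2\mathbb E}{d\omega\,dt}\Big)_{\rm Sch}.\label{spectrum}
\end{equation}
The left side is the emission rate computed in~\cite{AAS}.

\section{Conclusion}\label{sec:5}

The closed formulas known for the CM solution control the whole family of static hedgehog BHs. For all $0<8\pi K<1$, $\lambda\ge0$ and $r_h>r_e$, the product $\kappa R_{\rm sh}$ lies between two values of the same function~(\ref{G}), one taken at the couplings of the theory and the other at couplings reduced by $\sin^2F_h$. This fixes the exact range~(\ref{psi}) of the sparsity and leads to the bounds~(\ref{psihat}), (\ref{power}) and~(\ref{spectrum}). Although the CM solution is unstable, it thereby bounds the radiation of the radially stable Skyrme BHs with $r_h>r_e$, whose metrics have no known closed form. The same analysis gives the no-hair bound~(\ref{nohair}) and the uniqueness statement~(\ref{unique}).

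The bounds on $\kappa$, $R_{\rm sh}$ and $r_h$ are exact consequences of the field equations for massless pions. The sparsity and emission rate are geometric optics quantities, as in~\cite{AAS}, and we make no claim about spectra with full greybody factors. We have not decided whether the photon sphere is unique when $8\pi K>1/8$ and $r_e<r_h<\frac53r_e$, although~(\ref{main}) holds there as well. The optimal constants in~(\ref{nohair}) and in the condition $r_h^2\ge2\lambda$ also remain open.

\end{document}
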